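\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\no}{\mathbf{No}}
\newcommand{\rf}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\title{Exponential fields and the interpolated omega-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An omega-field is a real closed valued field whose additive group is
isomorphic to its value group. Berarducci, Kuhlmann, Mantova and Matusinski
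proved that an omega-field of bounded Hahn series with coefficients in a model
of $T_{an,\exp}$ can itself be expanded to a model of $T_{an,\exp}$. We give a
short proof, in which their bootstrapping construction is replaced by a linear
interpolation of the omega-map.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a real closed field with a convex valuation ring, and let
$G\subseteq\K^{>0}$ be a group of \textbf{monomials}, namely a multiplicative
copy of the value group. An \textbf{omega-map} is an isomorphism of ordered
groups
\[
(\K,+,<)\cong(G,\cdot,<),\qquad x\mapsto\omega^x,
\]
and $\K$ is an \textbf{omega-field} if it has one. These notions were
introduced by Berarducci, Kuhlmann, Mantova and Matusinski \cite{BKMM}, after
Conway's map on the surreal numbers $\no$ \cite{Conway}. Berarducci and Freni
\cite{BF} later showed that the transseries form an omega-field, and extended
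some of the results of \cite{BKMM} to other fields of series.

We are concerned with the passage from an omega-map to an \textbf{exponential
map}, that is, an isomorphism $(\K,+,<)\cong(\K^{>0},\cdot,<)$. A full Hahn
field $\R((G))$ with $G\neq1$ has no exponential map \cite{KKS}. Its subfield
$\R((G))_\kappa$ of series of length less than a regular uncountable cardinal
$\kappa$ does have one for suitable $G$, by Kuhlmann and Shelah \cite{KS}. The
field $\no(\kappa)$ studied by van den Dries and Ehrlich \cite{DE} is an
example. Write $T_{an,\exp}$ for the theory of the real field with the
restricted analytic functions and the exponential function. We give a new proof
of the main result of \cite{BKMM}, which is Theorem~3.8 there.\footnote{Numbers
refer to the arXiv version of \cite{BKMM}, revised in January 2019.}

\begin{thm*}[\ref{thm:main}]
Let $\kappa$ be a regular uncountable cardinal and let $\rf$ be a model of
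$T_{an,\exp}$, for instance $\R$. If $\K=\rf((G))_\kappa$ is an omega-field,
then $\K$ has an analytic logarithm with which it is a model of $T_{an,\exp}$.
\end{thm*}

Let us explain where the difficulty lies. A \textbf{chain} is a linearly ordered
set. Any chain isomorphism $h:\K\cong\K^{>0}$ gives a logarithm with
$\log(\omega^{\omega^x})=\omega^{h(x)}$, and the corresponding exponential
outgrows all polynomials provided that
\begin{equation}\label{eq:goal}
h(x)\prec\omega^x\quad\text{for all }x\in\K,
\end{equation}
where $\prec$ denotes strict domination with respect to the valuation. This
reduction is taken from \cite{BKMM}, and for $\no$ it goes back to Gonshor
\cite{Gonshor} (see also the exposition in \cite{Ber}). The problem is to find
such an $h$. Gonshor's $h$ is defined by a recursion specific to the surreal
numbers. The only general construction known to us is the bootstrapping of
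\cite[Lemma~3.6]{BKMM}. There one first builds two auxiliary exponential maps on
$\K$, estimates one against the omega-map near $+\infty$ and the other near
$-\infty$, and joins them by two affine pieces to obtain $h$.

Our observation is that $h$ can be written down at once. Cut $\K$ into unit
intervals $[z,z+1)$ and put
\[
h(z+t)=(1-t)\,\omega^{z-1}+t\,\omega^{z}\qquad(0\leq t<1).
\]
The interpolation fills the gaps between the values of the omega-map, and the
shift by one gives \eqref{eq:goal}. No auxiliary exponentials and no estimates
on series are needed, and the formula works in every omega-field
(Lemma~\ref{lem:h}). The endpoints $z$ play the role of an integer part, as in
the work of Mourgues and Ressayre \cite{MR}. Since they need not form a ring,
their existence is elementary.

The use of this interpolation is the new point of the paper. The other steps
follow \cite{BKMM}, with a shorter check of the growth axiom, and we prove them
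in full. Besides the basic properties of Hahn series, we quote only the two
standard results on $T_{an}$ and $T_{an,\exp}$ stated in Facts~\ref{fact:an}
and~\ref{fact:axioms}. The proof in \cite{BKMM} relies on both as well.

\section{Preliminaries}

\subsection{Valuations}
Let $\K$ be an ordered field and let $O(1)$ be a convex subring, with maximal
ideal $o(1)$. For $y\neq0$, write $x\prec y$ if $x/y\in o(1)$, and $x\asymp y$
if $x/y$ is a unit of $O(1)$. Thus $x\prec y$ implies $n|x|<|y|$ for all
$n\in\N$. A \textbf{group of monomials} is a subgroup $G$ of $\K^{>0}$ meeting
each $\asymp$-class of $\K^\times$ exactly once. On $G$ the relations $<$ and
$\prec$ coincide.

\subsection{Hahn fields}\label{sec:hahn}
Throughout, $\kappa$ is a regular uncountable cardinal and $\rf$ is a model of
$T_{an,\exp}$. Given an ordered abelian group $(G,\cdot,<)$, the Hahn field
$\rf((G))$ consists of the series $\sum_{i<\alpha}g_ir_i$, where $\alpha$ is an
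ordinal, $(g_i)_{i<\alpha}$ is strictly decreasing in $G$, and
$r_i\in\rf^\times$. A non-zero series has the sign of $r_0$. The series with
$\alpha<\kappa$ form the subfield $\rf((G))_\kappa$.

For the rest of this section let $\K=\rf((G))_\kappa$. We take $O(1)$ to be the
convex hull of $\rf$, so that $G$ is a group of monomials and a non-zero series
is $\asymp$ to its leading monomial $g_0$. Let $\K^\uparrow$ be the additive
group of \textbf{purely infinite} series, those with all $g_i>1$. We have direct
decompositions
\begin{equation}\label{eq:decomp}
\K^{>0}=G\cdot\rf^{>0}\cdot(1+o(1)),\qquad
\K=\K^\uparrow\oplus\rf\oplus o(1),
\end{equation}
and in both the order is lexicographic, with the leftmost factor dominant.

By Neumann's lemma \cite{Neumann}, a formal power series over $\rf$ in finitely
many variables can be evaluated at a tuple from $o(1)$, and evaluation respects
formal identities. The value lies in $\K$, since its monomials are finite
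products of monomials of the arguments and $\kappa$ is uncountable. In
particular
\begin{equation}\label{eq:small}
\log(1+\eps)=\sum_{n\geq1}\frac{(-1)^{n+1}}{n}\eps^n
\end{equation}
defines a group isomorphism $1+o(1)\to o(1)$, with inverse
$\eps\mapsto\sum_{n\geq0}\eps^n/n!$. It is increasing, because $\log(1+\eps)$
has the sign of $\eps$.

\subsection{Restricted analytic functions}
The language of $T_{an}$ extends that of ordered rings by a symbol for each real
power series $f$ converging near $[-1,1]^n$. The symbol denotes $f$ on this cube
and $0$ elsewhere, and $T_{an}$ is the resulting theory of $\R$ \cite{DMM}. In
$\rf((G))$ and in $\K$ the symbol is interpreted on the cube by
\[
f(r+\eps)=\sum_{i\in\N^n}\frac{D^if(r)}{i!}\,\eps^i
\qquad(r\in\rf^n,\ \eps\in o(1)^n),
\]
where the coefficients are computed in $\rf$, and by $0$ outside the cube.

\begin{fact}\label{fact:an}
If $G$ is divisible, then $\rf((G))$ and $\rf((G))_\kappa$ are models of
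$T_{an}$.
\end{fact}

For $\rf((G))$, see \cite[\S2]{DMM} when $\rf=\R$, and
\cite[Proposition~2.13]{KapThesis} or \cite[Example~3.6]{Kap} in general. The
statement passes to the substructure $\rf((G))_\kappa$, because $T_{an}$ is
axiomatised by universal sentences together with the existence of $n$-th roots
of positive elements \cite[\S2]{DMM}. These roots exist in $\rf((G))_\kappa$ by
\eqref{eq:decomp} and the binomial series.

\subsection{Logarithms and the growth axiom}

\begin{defn}[{\cite[Definition~2.10]{BKMM}}]
An \textbf{analytic logarithm} on $\K$ is an isomorphism of ordered groups
$\log:(\K^{>0},\cdot,<)\to(\K,+,<)$ which extends the logarithm of $\rf$,
satisfies \eqref{eq:small} for $\eps\in o(1)$, and maps $G$ onto $\K^\uparrow$.
We write $\exp$ for its inverse.
\end{defn}

\begin{rem}\label{rem:extend}
Every isomorphism of ordered groups $G\cong\K^\uparrow$ extends to a unique
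analytic logarithm. Indeed, we then have an isomorphism from each factor of
$\K^{>0}$ in \eqref{eq:decomp} to the corresponding summand of $\K$, and both
orders are lexicographic.
\end{rem}

The following axiomatisation is due to van den Dries, Macintyre and Marker, who
built on work of Ressayre \cite{Ressayre}.

\begin{fact}[{\cite[\S4]{DMM}}]\label{fact:axioms}
Let $F$ be a model of $T_{an}$ and let $\exp:(F,+,<)\cong(F^{>0},\cdot,<)$ be an
isomorphism of ordered groups. Then $(F,\exp)$ is a model of $T_{an,\exp}$
provided that:
\begin{enumerate}
\item on $[-1,1]$, the map $\exp$ agrees with the restricted analytic function
given by the exponential series;
\item $\exp(x)>x^n$ for all integers $n\geq1$ and all $x>n^2$.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:model}
Suppose that $G$ is divisible and that $\log$ is an analytic logarithm on $\K$
with $\log(x)\prec x$ for all $x>\rf$. Then $\K$ is a model of $T_{an,\exp}$.
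\end{prop}

\begin{proof}
By Fact~\ref{fact:an}, it suffices to check (1) and (2) above. For $r\in\rf$ and
$\eps\in o(1)$ we have $\exp(r+\eps)=e^r\sum_{m\geq0}\eps^m/m!$. This is the
Taylor expansion at $r$, so (1) holds.

Now let $x>n^2$. If $x>\rf$, then $n\log(x)<x$ by hypothesis, so $x^n<\exp(x)$.
Otherwise $x\in r+o(1)$ for some $r\in\rf$ with $r\geq n^2$, and then
$\exp(x)-x^n\in e^r-r^n+o(1)$. For real $r\geq n^2$ we have
$e^r\geq(e^{\sqrt r})^n>r^n$, so $e^r-r^n>0$ holds in $\rf$ as well. This
gives~(2).
\end{proof}

\section{Omega-fields}

\subsection{The logarithm}
We first recall the construction of \cite[Theorem~3.4]{BKMM}.

\begin{prop}\label{prop:log}
Let $\omega$ be an omega-map on $\K=\rf((G))_\kappa$ and let $h:\K\cong\K^{>0}$
be a chain isomorphism. There is a unique analytic logarithm
$\log=\log_{\omega,h}$ on $\K$ such that
\begin{equation}\label{eq:log}
\log(\omega^a)=\sum_{i<\alpha}\omega^{h(b_i)}r_i
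\quad\text{for every}\quad a=\sum_{i<\alpha}\omega^{b_i}r_i\in\K.
\end{equation}
\end{prop}

\begin{proof}
The map $\omega^b\mapsto\omega^{h(b)}$ is a chain isomorphism $G\cong G^{>1}$.
Applying it to the monomials of a series changes neither the length nor the
coefficients, so it induces an isomorphism of ordered additive groups
$\K\cong\K^\uparrow$. Composing with the inverse of the omega-map, we see that
\eqref{eq:log} is an isomorphism of ordered groups $G\cong\K^\uparrow$. Now
apply Remark~\ref{rem:extend}.
\end{proof}

\subsection{Getting the growth axiom by interpolation}
In the next lemma $\K$ need not be a field of series.

\begin{lem}\label{lem:h}
Let $\K$ be an omega-field with omega-map $\omega$. There is a chain isomorphism
$h:\K\cong\K^{>0}$ such that $h(x)\prec\omega^x$ for all $x\in\K$.
\end{lem}

\begin{proof}
Let $A$ be a set of representatives for the cosets of the convex hull of $\Z$ in
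$(\K,+)$, and put $Z=A+\Z$. The coset of $a\in A$ is the disjoint union of the
intervals $[a+m,a+m+1)$ with $m\in\Z$. Hence the intervals $[z,z+1)$ with
$z\in Z$ partition $\K$. Define
\begin{equation}\label{eq:h}
h(z+t)=(1-t)\,\omega^{z-1}+t\,\omega^z\qquad(z\in Z,\ 0\leq t<1).
\end{equation}
Then $h$ maps $[z,z+1)$ increasingly onto $J_z=[\omega^{z-1},\omega^z)$.

If $z<z'$ in $Z$, then $z\leq z'-1$, so $J_z$ lies entirely below $J_{z'}$. Thus
$h$ is strictly increasing. Given $y>0$, choose $x$ with $y\asymp\omega^x$ and
$z\in Z$ with $z\leq x<z+1$. Then $\omega^{z-1}\prec y\prec\omega^{z+1}$, so
$y\in J_z\cup J_{z+1}$. Thus $h$ maps onto $\K^{>0}$.

Finally, $h(z)=\omega^{z-1}\prec\omega^z$, while for $0<t<1$ we have
$0<h(z+t)<\omega^z\prec\omega^{z+t}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa$ be a regular uncountable cardinal and let $\rf$ be a model of
$T_{an,\exp}$. If $\K=\rf((G))_\kappa$ is an omega-field, then $\K$ has an
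analytic logarithm with which it is a model of $T_{an,\exp}$. For any given
omega-map $\omega$, this logarithm can be taken of the form $\log_{\omega,h}$.
\end{thm}

\begin{proof}
Take $h$ from Lemma~\ref{lem:h} and let $\log=\log_{\omega,h}$. Given $x>\rf$,
let $\omega^a$ be the leading monomial of $x$, so that $a>0$, and let $\omega^b$
be the leading monomial of $a$. We have $\log(x)\in\log(\omega^a)+O(1)$, and by
\eqref{eq:log} the leading monomial of $\log(\omega^a)$ is $\omega^{h(b)}>1$.
Since $h(b)\prec\omega^b\asymp a$, we have $h(b)<a$, and therefore
\[
\log(x)\asymp\omega^{h(b)}\prec\omega^a\asymp x.
\]
The group $G\cong(\K,+)$ is divisible, so Proposition~\ref{prop:model} applies.
\end{proof}

\begin{rem}
When $\rf=\R$ we can take $A=\K^\uparrow$ in the proof of Lemma~\ref{lem:h}.
Then $Z=\K^\uparrow+\Z$ is the usual integer part of $\K$, and \eqref{eq:log}
and \eqref{eq:h} give the logarithm explicitly in terms of the omega-map, with
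no choices involved. For example $h(0)=\omega^{-1}$, so
$\log(\omega^1)=\omega^{\omega^{-1}}$. On $\no(\kappa)$ with Conway's omega-map
this logarithm differs from Gonshor's: here $h(2)=\omega^1$, whereas Gonshor's
$h$ fixes the positive integers (see \cite{Gonshor,Ber}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber}
A.~Berarducci, \emph{Surreal numbers, exponentiation and derivations},
arXiv:2008.06878 (2020).

\bibitem{BF}
A.~Berarducci and P.~Freni, \emph{On the value group of the transseries},
arXiv:2101.04002 (2021).

\bibitem{BKMM}
A.~Berarducci, S.~Kuhlmann, V.~Mantova and M.~Matusinski, \emph{Exponential
fields and Conway's omega-map}, Proc. Amer. Math. Soc. \textbf{151} (2023),
2655--2669; arXiv:1810.03029.

\bibitem{Conway}
J.~H. Conway, \emph{On numbers and games}, Academic Press, London, 1976.

\bibitem{DE}
L.~van den Dries and P.~Ehrlich, \emph{Fields of surreal numbers and
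exponentiation}, Fund. Math. \textbf{167} (2001), 173--188.

\bibitem{DMM}
L.~van den Dries, A.~Macintyre and D.~Marker, \emph{The elementary theory of
restricted analytic fields with exponentiation}, Ann. of Math. (2) \textbf{140}
(1994), 183--205.

\bibitem{Gonshor}
H.~Gonshor, \emph{An introduction to the theory of surreal numbers}, London
Math. Soc. Lecture Note Ser. 110, Cambridge University Press, 1986.

\bibitem{KapThesis}
E.~Kaplan, \emph{Derivations on o-minimal fields}, Ph.D. thesis, University of
Illinois at Urbana-Champaign, 2021.

\bibitem{Kap}
E.~Kaplan, \emph{$T$-convex $T$-differential fields and their immediate
extensions}, Pacific J. Math. \textbf{320} (2022), 261--298; arXiv:2104.10802.

\bibitem{KKS}
F.-V. Kuhlmann, S.~Kuhlmann and S.~Shelah, \emph{Exponentiation in power series
fields}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3177--3183.

\bibitem{KS}
S.~Kuhlmann and S.~Shelah, \emph{$\kappa$-bounded exponential-logarithmic power
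series fields}, Ann. Pure Appl. Logic \textbf{136} (2005), 284--296.

\bibitem{MR}
M.-H. Mourgues and J.-P. Ressayre, \emph{Every real closed field has an integer
part}, J. Symbolic Logic \textbf{58} (1993), 641--647.

\bibitem{Neumann}
B.~H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc.
\textbf{66} (1949), 202--252.

\bibitem{Ressayre}
J.-P. Ressayre, \emph{Integer parts of real closed exponential fields}, in
Arithmetic, proof theory, and computational complexity (Prague, 1991), Oxford
University Press, 1993, 278--288.

\end{thebibliography}

\end{document}
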